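\documentclass[reqno]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title[Two-sided bounds for the single layer operator]{Two-sided bounds for the modified Bessel single layer operator on a hypersurface, and their converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 31B10, 33C10; Secondary 35P15, 28A75, 47G40}


\begin{abstract}
The products $I_\nu(\kappa)K_\nu(\kappa)$ are the eigenvalues of the single layer operator $S_\kappa$ of $\kappa^2-\Delta$ on a sphere. We prove that square-root bounds of the type found by Segura and Suzuki for these products hold on every closed hypersurface $\Gamma\subset\R^{n+1}$ of reach $\rho>0$, as the operator inequalities
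\[
\frac{1}{2\sqrt{\kappa^2-\Delta_\Gamma+a_n/\rho^2}}\le S_\kappa\le\frac{1}{2\sqrt{\kappa^2-\Delta_\Gamma-b_n/\rho^2}} ,
\]
the second one for $\kappa^2>b_n/\rho^2$. The constants are explicit, and $a_1=1$ is best possible. Conversely, a Lipschitz hypersurface which satisfies such bounds has positive reach, and the best constant determines the reach up to a factor depending only on $n$. We also show that, for $0<\alpha\le1$, a Lipschitz hypersurface is of class $C^{1,\alpha}$ if and only if $2\sqrt{\kappa^2-\Delta_\Gamma}\,S_\kappa=\Id+\mathcal O(\kappa^{-2\alpha})$. For smooth hypersurfaces we find the sharp constants as $\kappa\to\infty$. The four constants $1/5$, $-1/4$, $7/20$ and $-1$ of Segura and Suzuki turn out to be the same for all plane curves of maximal curvature one. As applications, we obtain uniform enclosures for all the eigenvalues of $S_\kappa$ and of Schr\"odinger operators with a $\delta$-interaction on $\Gamma$.
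\end{abstract}

\maketitle

\section{Introduction}

The product $I_\nu(x)K_\nu(x)$ of modified Bessel functions arises in many problems with a circular, spherical or cylindrical interface (see \cite{Gigante,SS2} and the references therein), and it has been estimated in \cite{Baricz,Segura,SS1}, among other works. Recently, Segura and Suzuki \cite{SS1,SS2} proved that
\begin{equation}\label{eq:SS}
\frac{1}{2\sqrt{x^2+\nu^2+1/5}}<I_\nu(x)K_\nu(x)<\frac{1}{2\sqrt{x^2+\nu^2-1/4}},\qquad x>0,
\end{equation}
for $\nu>-1$ and $\nu\ge1/2$, respectively. They also showed that $\sqrt{x^2+\nu^2+c}\,I_\nu(x)K_\nu(x)$ is decreasing for $c=7/20$, $\nu>-1$, and increasing for $c=-1$, $\nu\ge1$. None of the four constants can be improved.

These results rest on an ordinary differential equation, and they can be applied to an interface only when the variables separate. Our aim is to determine exactly for which interfaces bounds of the form \eqref{eq:SS} are true.

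By a \emph{closed hypersurface} we mean the boundary $\Gamma$, not necessarily connected, of a bounded open set in $\R^{n+1}$, $n\ge1$, which is locally the region below a Lipschitz graph. Let $\sigma$ be the surface measure and $\Delta_\Gamma\le0$ the Laplace--Beltrami operator, defined by its quadratic form on $H^1(\Gamma)$. For $\kappa>0$ we consider the operators
\begin{equation}\label{eq:defS}
L_\kappa=\kappa^2-\Delta_\Gamma,\qquad S_\kappa f(p)=\int_\Gamma G_\kappa(|p-q|)f(q)\,d\sigma(q)
\end{equation}
in $L^2(\Gamma)$, where
\begin{equation}\label{eq:defG}
G_\kappa(r)=\frac{1}{(2\pi)^{\frac{n+1}2}}\Bigl(\frac\kappa r\Bigr)^{\frac{n-1}2}K_{\frac{n-1}2}(\kappa r)
=\int_0^\infty\frac{e^{-\kappa^2t-r^2/(4t)}}{(4\pi t)^{\frac{n+1}2}}\,dt
\end{equation}
is the fundamental solution of $\kappa^2-\Delta$. On the unit sphere, both operators act on the spherical harmonics of degree $m$ as the numbers
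\begin{equation}\label{eq:sphere}
S_\kappa=I_\nu(\kappa)K_\nu(\kappa),\qquad L_\kappa=\kappa^2+\nu^2-\frac{(n-1)^2}{4},\qquad \nu=m+\frac{n-1}2 .
\end{equation}
Hence \eqref{eq:SS} compares the single layer operator $S_\kappa$ with $\frac12(L_\kappa+c)^{-1/2}$. On a general hypersurface the first of these depends on the embedding, the second is intrinsic, and they do not commute.

The relevant geometric quantity is the \emph{reach} of $\Gamma$ \cite{Federer}, the largest $\rho\ge0$ such that every point at distance less than $\rho$ from $\Gamma$ has a unique nearest point on $\Gamma$. It is positive precisely when $\Gamma$ is of class $C^{1,1}$. Put
\begin{equation}\label{eq:ab}
a_n=1+\frac{n(n-1)}2,\qquad b_1=\frac{\pi^2}4,\qquad b_n=\frac{n(n+1)}2\quad(n\ge2).
\end{equation}
Our first two theorems show that bounds of the form \eqref{eq:SS} are equivalent to positive reach. Operator inequalities are understood in the sense of quadratic forms.

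\begin{theorem}[Two-sided bounds]\label{thm:bounds}
Let $\Gamma\subset\R^{n+1}$ be a closed hypersurface of reach $\rho>0$. Then
\begin{alignat}{2}
S_\kappa&\ge\tfrac12\bigl(L_\kappa+a_n\rho^{-2}\bigr)^{-1/2},\qquad&&\kappa>0,\label{eq:lower}
\shortintertext{and}
S_\kappa&\le\tfrac12\bigl(L_\kappa-b_n\rho^{-2}\bigr)^{-1/2},\qquad&&\kappa^2>b_n\rho^{-2}.\label{eq:upper}
\end{alignat}
For the remaining $\kappa>0$, \eqref{eq:upper} holds on the spectral subspace where $L_\kappa>b_n\rho^{-2}$. The constant $a_1=1$ cannot be lowered, and for general $n$ the constant $a_n$ cannot be taken below $(n-1)^2/4+1/5$.
\end{theorem}

\begin{theorem}[Converse]\label{thm:converse}
Let $\Gamma\subset\R^{n+1}$ be a closed hypersurface.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $0<\alpha\le1$. Then $\Gamma$ is of class $C^{1,\alpha}$ if and only if
\begin{equation}\label{eq:rate}
\bigl\|2L_\kappa^{1/2}S_\kappa-\Id\bigr\|_{L^2\to L^2}=\mathcal O(\kappa^{-2\alpha}),\qquad\kappa\to+\infty .
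\end{equation}
\item Suppose that, for some $c>0$,
\begin{equation}\label{eq:twosided}
\tfrac12(L_\kappa+c)^{-1/2}\le S_\kappa\le\tfrac12(L_\kappa-c)^{-1/2}\qquad\text{for all }\kappa^2>c .
\end{equation}
Then $\Gamma$ has reach $\rho>0$ and $\rho^{-2}\le C_n\,c$, where $C_n$ depends only on $n$.
\end{enumerate}
\end{theorem}

Thus the least $c$ for which \eqref{eq:twosided} holds lies between $C_n^{-1}\rho^{-2}$ and $b_n\rho^{-2}$, whatever the Lipschitz character, size or topology of $\Gamma$.

On a sphere, the constants of Theorem \ref{thm:bounds} are worse than those of \eqref{eq:SS}. Some loss is unavoidable, since different sheets of a hypersurface may face each other. For large $\kappa$ this effect disappears and the sharp constants can be computed. Let $\Gamma$ be smooth, with outward unit normal $N$ and shape operator $A=dN$. For $p\in\Gamma$ and $\omega\in T_p\Gamma$ with $|\omega|\le1$, set
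\begin{equation}\label{eq:hH}
\begin{aligned}
h_\Gamma(p,\omega)&=W+\tfrac32|A\omega|^2-\tfrac54(A\omega\cdot\omega)^2,\qquad W=\tfrac14(\tr A)^2-\tfrac12\tr (A^2),\\
H_\Gamma(p,\omega)&=W+3|A\omega|^2-\tfrac{15}4(A\omega\cdot\omega)^2 .
\end{aligned}
\end{equation}

\begin{theorem}[Sharp constants]\label{thm:sharp}
Let $\Gamma$ be a closed hypersurface of class $C^\infty$, let $c\in\R$, and put $Z_\kappa=2(L_\kappa+c)^{1/4}S_\kappa(L_\kappa+c)^{1/4}$. For all sufficiently large $\kappa$,
\begin{alignat*}{4}
Z_\kappa&\ge\Id\quad&&\text{if }c>\max h_\Gamma,\qquad\qquad& Z_\kappa&\le\Id\quad&&\text{if }c<\min h_\Gamma,\\
\partial_\kappa Z_\kappa&\le0&&\text{if }c>\max H_\Gamma,&\partial_\kappa Z_\kappa&\ge0&&\text{if }c<\min H_\Gamma .
\end{alignat*}
Each inequality fails for all large $\kappa$ if the strict inequality imposed on $c$ is reversed. For a plane curve with curvature $k$, the four thresholds are, in this order,
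\[
\tfrac15\max k^2,\qquad-\tfrac14\max k^2,\qquad\tfrac7{20}\max k^2,\qquad-\max k^2 .
\]
\end{theorem}

Theorem \ref{thm:bounds} leads to an enclosure of every eigenvalue of $S_\kappa$ (Corollary \ref{cor:eig}). To place it among earlier results, recall that $S_\kappa^{-1}$ is the sum of the interior and exterior Dirichlet-to-Neumann maps. The eigenvalues of the interior map differ from those of $L_\kappa^{1/2}$ by $\mathcal O(1)$. This goes back to H\"ormander; see Provenzano and Stubbe \cite{PS}, and Girouard, Karpukhin, Levitin and Polterovich \cite{GKLP} for $C^{1,1}$ boundaries and for the uniformity in $\kappa$. We gain a full order for the mean of the two maps, under the same regularity. For smooth $\Gamma$ such a gain is known at the level of symbols, since the subprincipal terms cancel; see Kirsten and Lee \cite{KL}, who compute the symbol of $S_\kappa^{-1}$ with parameter, and Ji, Kawagoe and Miyanishi \cite{JKM}. Theorem \ref{thm:sharp} is proved by a symbol computation of this kind. The symbolic calculus, however, involves derivatives of the curvature, and it gives neither bounds in terms of the reach nor a converse. The results closest in spirit to Theorem \ref{thm:converse} seem to be the characterization of $C^{1,\alpha}$ domains, $\alpha<1$, through Riesz transforms by Mitrea, Mitrea and Verdera \cite{MMV}, and the theorem of David, Kenig and Toro \cite{DKT} which deduces regularity from density ratios.

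Section \ref{sec:prelim} contains notation and auxiliary lemmas. The bounds are proved in Section \ref{sec:bounds} by a reflection argument, and the converse in Section \ref{sec:converse} by means of a differential identity in $\kappa$. Section \ref{sec:sharp} is devoted to the optimal constants. We derive the eigenvalue bounds in Section \ref{sec:cons}, and we apply the results to $\delta$-interactions and to domain decomposition in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Gamma)$; functions are real unless stated otherwise. Let $0=\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta_\Gamma$, with orthonormal eigenfunctions $e_j$. Their linear span $\mathcal D$ is dense in $H^1(\Gamma)$. For $p,q\in\Gamma$ we put
\[
y_j=\sqrt{\kappa^2+\lambda_j},\qquad r=|p-q|,\qquad d=d(p,q)=N(p)\cdot(p-q),
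\]
and $\Gamma(p,t)=\{q\in\Gamma:|p-q|<t\}$. Constants $C_n$ depend only on $n$.

From \eqref{eq:defG} we have $G_\kappa(r)=\kappa^{n-1}G_1(\kappa r)$ and
\begin{equation}\label{eq:Gid}
\kappa\,\partial_\kappa G_\kappa=(n-1)G_\kappa+rG_\kappa',\qquad
\partial_\kappa G'_\kappa=\kappa rG_\kappa,\qquad -G_\kappa'\ge\kappa G_\kappa>0 ,
\end{equation}
where the prime denotes $\partial_r$. The last inequality is $K_{\mu+1}\ge K_\mu$ for $\mu=(n-1)/2$; see \cite[10.29.4, 10.32.9]{DLMF}. Since $\sigma(\Gamma(p,t))\le Ct^n$, summation over dyadic annuli gives, for each $\gamma\ge0$,
\begin{equation}\label{eq:Schur}
\sup_{p\in\Gamma}\int_\Gamma r^\gamma\bigl(G_\kappa(r)+r|G_\kappa'(r)|\bigr)\,d\sigma(q)\le C\kappa^{-1-\gamma}.
\end{equation}
By Schur's test, the operator with this kernel has norm at most $C\kappa^{-1-\gamma}$. We will also use the Dirichlet principle in the form
\begin{equation}\label{eq:var}
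\langle S_\kappa f,f\rangle=\max_{U\in H^1(\R^{n+1})}\bigl\{2\langle f,U|_\Gamma\rangle-\mathcal E(U)\bigr\},\qquad
\mathcal E(U)=\int_{\R^{n+1}}\bigl(|\nabla U|^2+\kappa^2U^2\bigr).
\end{equation}
The maximum is attained at the solution of $(\kappa^2-\Delta)U=f\sigma$.

\begin{lemma}\label{lem:reach}
Let $\Gamma$ be a closed hypersurface of class $C^{1,1}$, with reach $\rho$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} $\rho^{-1}=\sup_{p\ne q}2|d(p,q)|/|p-q|^2<\infty$, and $|N(p)-N(q)|\le|p-q|/\rho$.
\item\label{R2} For $T<\rho$, the map $\Phi(p,t)=p+tN(p)$ is bi-Lipschitz from $\Gamma\times[-T,T]$ onto the closed $T$-neighbourhood of $\Gamma$. At almost every $p$, $A=dN$ is symmetric, with eigenvalues $k_1,\dots,k_n\in[-1/\rho,1/\rho]$.
\item\label{R3} $C_n^{-1}t^n\le\sigma(\Gamma(p,t))\le C_nt^n$ for $p\in\Gamma$ and $0<t\le\rho$.
\end{enumerate}
\end{lemma}

For the standard facts \ref{R1} and \ref{R2}, see \cite[Section 4]{Federer}, in particular Theorems 4.8 and 4.18. For \ref{R3}, note that $\Phi(\Gamma(p,t)\times(-t/2,t/2))$ lies between the balls with centre $p$ and radii $t/2$ and $2t$, and that the Jacobian of $\Phi$ there lies between $2^{-n}$ and $2^n$.

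The constants \eqref{eq:ab} come from two one-dimensional inequalities with the weights
\[
w_\pm(t)=\tfrac12\bigl((1+t)^{\pm n}+(1-t)^{\pm n}\bigr),\qquad0\le t<1 .
\]

\begin{lemma}\label{lem:1d}
Let $y>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a Lipschitz function $\varphi\ge0$ on $[0,1]$ with $\varphi(0)=1$, $\varphi(1)=0$ and
\[
\int_0^1w_+\Bigl(\varphi'^2+\frac{y^2\varphi^2}{1-t^2}\Bigr)dt\le\sqrt{y^2+a_n}.
\]
\item If $y^2>b_n$, then every Lipschitz function $\varphi$ on $[0,1]$ satisfies
\[
\int_0^1\frac{\varphi'^2+y^2\varphi^2}{w_-}\,dt\ge\sqrt{y^2-b_n}\;\varphi(0)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:1d}]
Let $\theta\in C^2([0,T])$ with $\theta(0)=1$ and $\theta'(0)=0$, and suppose that $v=\theta\varphi$ vanishes at $T$. Integrating $v'^2=\theta^2\varphi'^2+(\theta\theta'\varphi^2)'-\theta\theta''\varphi^2$, we get
\begin{equation}\label{eq:Liouville}
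\int_0^T\theta^2\varphi'^2\,dt=\int_0^T\bigl(v'^2+\theta\theta''\varphi^2\bigr)dt .
\end{equation}

(i) Take $T=1$ and $\theta=\sqrt{w_+}$. Comparing Taylor coefficients gives $w_+''\le n(n-1)w_+$, so that $\theta''/\theta\le w_+''/(2w_+)\le a_n-1$. Let $z=\sqrt{y^2+a_n}>1$ and $\varphi=v/\theta$, where
\[
v=(1-t)^{\frac{1+z}2}(1+t)^{\frac{1-z}2},\qquad\frac{v'}{v}=-\frac{z+t}{1-t^2},\qquad\frac{v''}{v}=\frac{z^2-1}{(1-t^2)^2}.
\]
By \eqref{eq:Liouville}, the integral in (i) is at most
\[
\int_0^1\Bigl(v'^2+\frac{y^2+a_n-1}{(1-t^2)^2}\,v^2\Bigr)dt=\int_0^1(vv')'\,dt=z .
\]

(ii) It is enough to find $T\le1$ and $\theta\ge0$ as above such that
\begin{equation}\label{eq:theta}
\theta(T)=0,\qquad\theta^2\le1/w_-,\qquad\theta''\ge-b_n\theta .
\end{equation}
Indeed, with $m=\sqrt{y^2-b_n}$, the integral in (ii) is then at least
\[
\int_0^T(v'^2+m^2v^2)\,dt\ge-m\int_0^T(v^2)'\,dt=m\,\varphi(0)^2 .
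\]
For $n=1$ we have $1/w_-=1-t^2$, and we take $T=1$ and $\theta=\cos(\pi t/2)$. For $n\ge2$ we take
\[
T^{-2}=\frac{n(n+1)}6,\qquad s=\frac tT,\qquad\theta=\frac{1-s^2}{\sqrt{1+s^2}} .
\]
Then $\theta''=-3T^{-2}(1+s^2)^{-2}\theta\ge-b_n\theta$. Since $(n+i)/(2+i)$ is non-increasing in $i\ge0$,
\[
w_-(t)=\sum_{j\ge0}(2j+1)\,t^{2j}\prod_{i=0}^{2j-1}\frac{n+i}{2+i}\le\sum_{j\ge0}(2j+1)s^{2j}=\theta^{-2}
\]
for $t<T$. This proves \eqref{eq:theta}.
\end{proof}

\section{The two-sided bounds}\label{sec:bounds}

By scaling we may assume that $\rho=1$. For $U\in H^1(\R^{n+1})$ and $u=U\circ\Phi$, the part of $\mathcal E(U)$ which comes from the tube $|t|<1$ is
\begin{equation}\label{eq:Fermi}
\int_{-1}^1\int_\Gamma\Bigl(J_0\,\bigl((\partial_tu)^2+\kappa^2u^2\bigr)+\sum_{i=1}^nJ_i\,(\partial_iu)^2\Bigr)d\sigma\,dt .
\end{equation}
Here $\partial_i$ is the derivative in the $i$-th principal direction, and
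\[
J_0(t)=\prod_{j=1}^n(1+tk_j),\qquad J_i(t)=\frac{J_0(t)}{(1+tk_i)^2}.
\]
Comparing \eqref{eq:Fermi} with forms in separated variables is a familiar method, used for instance in \cite{EK,EY}. There the factor $J_0$ is removed by a substitution, at the cost of differentiating the curvature. We keep this factor and instead pair $t$ with $-t$, which cancels all the terms linear in the curvature.

\begin{lemma}\label{lem:even}
For $0\le t<1$, almost everywhere on $\Gamma$,
\begin{gather}
J_0(t)+J_0(-t)\le2w_+(t),\qquad J_i(t)+J_i(-t)\le\frac{2w_+(t)}{1-t^2}\quad(1\le i\le n),\label{eq:even1}\\
\frac1{J_i(t)}+\frac1{J_i(-t)}\le2w_-(t)\quad(0\le i\le n).\label{eq:even2}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:even}]
Write $F\ll\tilde F$ if each Taylor coefficient of $F$ at $0$ is bounded in modulus by that of $\tilde F$. This relation is preserved by products. Since $|k_j|\le1$, we have $1+tk_j\ll1+t$ and $(1+tk_j)^{\pm1}\ll(1-t)^{-1}$. Therefore
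\[
J_0\ll(1+t)^n,\qquad J_i\ll\frac{(1+t)^{n-1}}{1-t}=\frac{(1+t)^n}{1-t^2}\quad(i\ge1),\qquad\frac1{J_i}\ll(1-t)^{-n}\quad(i\ge0).
\]
It remains to take even parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
We prove the inequalities here; the statements about the constants are proved in Section \ref{sec:an}.

For \eqref{eq:lower} we may assume that $f=\sum f_je_j\in\mathcal D$. Let $m_j=\sqrt{y_j^2+a_n}$, and let $\varphi_j$ be given by Lemma \ref{lem:1d}(i) with $y=y_j$. For $0<\varepsilon<1$ define
\[
u(p,t)=\sum_j\frac{f_j}{2m_j}\bigl(\varphi_j(|t|)-\varepsilon\bigr)_+\,e_j(p).
\]
This function vanishes near $|t|=1$, so $U=u\circ\Phi^{-1}$, extended by zero, belongs to $H^1(\R^{n+1})$ by \ref{R2}. Since $u$ is even in $t$, \eqref{eq:even1} gives
\begin{align*}
\mathcal E(U)&\le2\int_0^1w_+\Bigl(\|\partial_tu\|^2+\frac{\|\nabla_\Gamma u\|^2+\kappa^2\|u\|^2}{1-t^2}\Bigr)dt\\
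&\le2\sum_j\frac{f_j^2}{4m_j^2}\int_0^1w_+\Bigl(\varphi_j'^2+\frac{y_j^2\varphi_j^2}{1-t^2}\Bigr)dt\le\sum_j\frac{f_j^2}{2m_j}.
\end{align*}
On the other hand, $2\langle f,U|_\Gamma\rangle=(1-\varepsilon)\sum f_j^2/m_j$. Using \eqref{eq:var} and letting $\varepsilon\to0$, we obtain $\langle S_\kappa f,f\rangle\ge\sum f_j^2/(2m_j)$, which is \eqref{eq:lower}.

For \eqref{eq:upper}, let $U\in C_c^\infty(\R^{n+1})$ and $u=U\circ\Phi$, and expand the even part of $u$:
\[
\bar u(p,t)=\tfrac12\bigl(u(p,t)+u(p,-t)\bigr)=\sum_j\varphi_j(t)e_j(p).
\]
The coefficients $\varphi_j$ are Lipschitz on $[0,1]$. By the Cauchy--Schwarz inequality and \eqref{eq:even2},
\[
J_i(t)\,x_+^2+J_i(-t)\,x_-^2\ge\frac{2}{w_-(t)}\Bigl(\frac{x_++x_-}2\Bigr)^2,\qquad x_\pm\in\R .
\]
We apply this in \eqref{eq:Fermi}, taking for $x_\pm$ the functions $u(p,\pm t)$ and their derivatives with respect to $t$ and $p$. With $m_j=\sqrt{y_j^2-b_n}$, Lemma \ref{lem:1d}(ii) then gives
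\[
\mathcal E(U)\ge2\int_0^1\frac{\|\partial_t\bar u\|^2+\|\nabla_\Gamma\bar u\|^2+\kappa^2\|\bar u\|^2}{w_-}\,dt\ge2\sum_{y_j^2>b_n}m_j\,\varphi_j(0)^2 .
\]
If $f=\sum_{y_j^2>b_n}f_je_j$, it follows that
\[
2\langle f,U|_\Gamma\rangle-\mathcal E(U)\le\sum_{y_j^2>b_n}\bigl(2f_j\varphi_j(0)-2m_j\varphi_j(0)^2\bigr)\le\sum_{y_j^2>b_n}\frac{f_j^2}{2m_j}.
\]
Taking the supremum over $U$ proves \eqref{eq:upper} on the spectral subspace where $L_\kappa>b_n$. This subspace is all of $L^2(\Gamma)$ when $\kappa^2>b_n$.
\end{proof}

\section{The converse}\label{sec:converse}

Let $\Gamma$ be any closed hypersurface, and put
\[
X_\kappa=2L_\kappa^{1/2}S_\kappa-\Id .
\]
By $\|X_\kappa\|$ we mean the $L^2\times L^2$ norm of the form $2\langle S_\kappa f,L_\kappa^{1/2}g\rangle-\langle f,g\rangle$, $g\in\mathcal D$, so that no mapping property of $S_\kappa$ is needed in advance. We also introduce
\begin{equation}\label{eq:B}
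\mathcal B_\kappa(f,g)=\iint_{\Gamma\times\Gamma}\Bigl(G_\kappa\,(p-q)\cdot\nabla_\Gamma g(p)+(nG_\kappa+rG_\kappa')\,g(p)\Bigr)f(q)\,d\sigma(p)\,d\sigma(q),
\end{equation}
where $G_\kappa=G_\kappa(r)$. By \eqref{eq:Schur}, this form is bounded on $L^2\times H^1$. The following identity takes the place of the differential equation for $I_\nu K_\nu$.

\begin{lemma}\label{lem:ode}
For $f\in L^2(\Gamma)$ and $g\in\mathcal D$,
\begin{equation}\label{eq:ode}
\frac{d}{d\kappa}\langle X_\kappa f,g\rangle=2\kappa\,\mathcal B_\kappa\bigl(f,L_\kappa^{-1/2}g\bigr).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ode}]
The operator $\dot S_\kappa=\partial_\kappa S_\kappa$ has kernel $\partial_\kappa G_\kappa$. By \eqref{eq:Gid}, the gradient of this kernel with respect to $p$ is $\kappa G_\kappa(r)(p-q)$. Both kernels are covered by \eqref{eq:Schur}, so $\dot S_\kappa f\in H^1(\Gamma)$. Using the first identity in \eqref{eq:Gid}, we find
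\[
y_j^2\langle\dot S_\kappa f,e_j\rangle=\langle\nabla_\Gamma\dot S_\kappa f,\nabla_\Gamma e_j\rangle+\kappa^2\langle\dot S_\kappa f,e_j\rangle
=\kappa\,\mathcal B_\kappa(f,e_j)-\kappa\langle S_\kappa f,e_j\rangle .
\]
Since $\partial_\kappa y_j=\kappa/y_j$, this says that $\partial_\kappa\bigl(y_j\langle S_\kappa f,e_j\rangle\bigr)=\kappa\,\mathcal B_\kappa(f,e_j)/y_j$, which is \eqref{eq:ode} for $g=e_j$.
\end{proof}

On a hyperplane the integrand of \eqref{eq:B} is a divergence, and $\mathcal B_\kappa=0$. In general, $\mathcal B_\kappa$ is quadratic in the deviation from flatness.

\begin{lemma}\label{lem:direct}
If $\Gamma$ is of class $C^{1,\alpha}$, $0<\alpha\le1$, then
\[
|\mathcal B_\kappa(f,g)|\le C\kappa^{-2-2\alpha}\,\|f\|\,\|L_\kappa^{1/2}g\|,\qquad\kappa>0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:direct}]
We may assume that $g$ is Lipschitz. By \eqref{eq:Schur}, it is enough to show that for each fixed $q$ the integral with respect to $p$ in \eqref{eq:B} is bounded in modulus by
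\begin{equation}\label{eq:majorant}
C\int_\Gamma r^{2\alpha}\Bigl(rG_\kappa|\nabla_\Gamma g|+(G_\kappa+r|G_\kappa'|)\,|g|\Bigr)d\sigma(p).
\end{equation}
In a neighbourhood of $q$ whose size does not depend on $q$, write $p=q+z+\eta(z)N(q)$ with $z\in T_q\Gamma$. Then $|\eta|+|z||\nabla\eta|\le C|z|^{1+\alpha}$, so that
\[
d\sigma=\bigl(1+\mathcal O(r^{2\alpha})\bigr)dz,\qquad z\cdot\nabla_zr=\frac{|z|^2+\eta\,z\cdot\nabla\eta}{r}=r+\mathcal O(r^{1+2\alpha}).
\]
Moreover $z\cdot\nabla_zg=\bigl(z+(z\cdot\nabla\eta)N(q)\bigr)\cdot\nabla_\Gamma g$ and $N(p)\cdot\nabla_\Gamma g=0$. Hence
\[
(p-q)\cdot\nabla_\Gamma g-z\cdot\nabla_zg=(\eta-z\cdot\nabla\eta)\bigl(N(q)-N(p)\bigr)\cdot\nabla_\Gamma g=\mathcal O(r^{1+2\alpha})|\nabla_\Gamma g| .
\]
Let $\chi(z)$ be a fixed cut-off function supported in the chart and equal to $1$ near $0$. The terms which contain $1-\chi$ or $\nabla\chi$ are supported where $r$ is bounded below, so they are bounded by \eqref{eq:majorant}. Thus, up to an error bounded by \eqref{eq:majorant}, the integral with respect to $p$ equals
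\[
\int_{T_q\Gamma}\operatorname{div}_z\bigl(\chi\,G_\kappa(r)\,g\,z\bigr)\,dz .
\]
This vanishes, because the vector field belongs to $W^{1,1}$ and has compact support.
\end{proof}

The next lemma is the main step. Formally, the kernel of $\mathcal B_\kappa$ is $G_\kappa'd^2/r+(\tr A)\,G_\kappa d$; see \eqref{eq:E}. The same two terms occur in monotonicity formulas such as Huisken's \cite{Huisken}. The first has a sign and measures flatness. The second has no sign, and on a Lipschitz hypersurface it is not even a function. We eliminate it by forming a Wronskian of two kernels which correspond to different ranges of $\kappa$.

\begin{lemma}\label{lem:key}
Let $p_0,q_0\in\Gamma$, $R=|p_0-q_0|>0$ and $\varepsilon=\sup_{\kappa\ge1/R}\|X_\kappa\|$. Then
\begin{equation}\label{eq:key}
\int_{\Gamma(p_0,R/8)}\int_{\Gamma(q_0,R/8)}d(p,q)^2\,d\sigma(q)\,d\sigma(p)\le C_n\,\varepsilon\,R^{n+2}\,V,
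\end{equation}
where $V=\sigma(\Gamma(p_0,R/4))^{1/2}\,\sigma(\Gamma(q_0,R/4))^{1/2}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:key}]
The norm of $X_\kappa$ does not change when $(\Gamma,\kappa)$ is replaced by $(\Gamma/R,\kappa R)$. We may therefore assume that $R=1$ and $\varepsilon<\infty$.

\emph{Step 1: two kernels.} Choose $v_1\in C_c^\infty((1,2))$, non-negative and not identically zero, and put $F_1(r)=\int v_1(\kappa)G_\kappa(r)\,d\kappa$. Let $M>0$ be the maximum of $-F_1'/F_1$ on $[1/2,3/2]$. Define $F_2$ in the same way from a function $v_2$ supported in $(M+1,M+2)$. These choices depend only on $n$. By \eqref{eq:Gid} we have $-F_2'\ge(M+1)F_2$, and so
\begin{equation}\label{eq:Wronskian}
F_1'F_2-F_1F_2'\ge F_1F_2\ge C_n^{-1},\qquad1/2\le r\le3/2 .
\end{equation}
For a smooth function $\psi(p,q)$ put
\[
\mathcal B^i[\psi]=\iint_{\Gamma\times\Gamma}\Bigl(F_i\,(p-q)\cdot\nabla_\Gamma\psi+(nF_i+rF_i')\,\psi\Bigr)d\sigma(p)\,d\sigma(q),\qquad i=1,2,
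\]
where $F_i=F_i(r)$ and $\nabla_\Gamma$ acts in $p$. If $\psi=g(p)f(q)$, then $\mathcal B^i[\psi]=\int v_i\,\mathcal B_\kappa(f,g)\,d\kappa$.

\emph{Step 2: the functionals $\mathcal B^i$ are small.} Apply \eqref{eq:ode} to each $e_j$ and integrate by parts in $\kappa$. For $g\in\mathcal D$ this gives
\[
\int v_i\,\mathcal B_\kappa(f,g)\,d\kappa=-\int\Bigl\langle X_\kappa f,\Bigl(\frac{v_i}{2\kappa}\Bigr)'L_\kappa^{1/2}g+\frac{v_i}2L_\kappa^{-1/2}g\Bigr\rangle d\kappa ,
\]
where the prime now denotes $\partial_\kappa$. Consequently,
\begin{equation}\label{eq:small}
\Bigl|\int v_i\,\mathcal B_\kappa(f,g)\,d\kappa\Bigr|\le C_n\,\varepsilon\,\|f\|\bigl(\|g\|+\|\nabla_\Gamma g\|\bigr).
\end{equation}
By density and bilinearity, \eqref{eq:small} holds for all complex $f\in L^2$ and $g\in H^1$.

Fix $\chi_0\in C_c^\infty(\{|x|<1/4\})$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $\{|x|\le1/8\}$. Let $\chi(p,q)=\chi_0(p-p_0)\chi_0(q-q_0)$. On the support of $\chi$ we have $1/2\le r\le3/2$. For $j=1,2$, the function $F_j(|x|)$ agrees on the shell $1/2\le|x|\le3/2$ with a function in $C_c^\infty(\R^{n+1})$. By Fourier inversion,
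\[
\chi F_j=\int_{\R^{n+1}}\Theta_j(\xi)\,\bigl[\chi_0(p-p_0)e^{\mathrm i\xi\cdot p}\bigr]\bigl[\chi_0(q-q_0)e^{-\mathrm i\xi\cdot q}\bigr]\,d\xi,
\]
where $\Theta_j$ is a Schwartz function depending only on $n$. For each $\xi$, \eqref{eq:small} bounds the value of $\mathcal B^i$ on the product of the two brackets by $C_n\varepsilon(1+|\xi|)V$. Hence
\begin{equation}\label{eq:small2}
\bigl|\mathcal B^i[\chi F_j]\bigr|\le C_n\,\varepsilon\,V,\qquad i,j\in\{1,2\}.
\end{equation}

\emph{Step 3: antisymmetrization.} Since $(p-q)\cdot\nabla_\Gamma r=r-d^2/r$, the integrand of $\mathcal B^1[\chi F_2]$ is
\[
F_1F_2\bigl((p-q)\cdot\nabla_\Gamma\chi+n\chi\bigr)+\chi\,r\,(F_1F_2)'-\chi\,F_1F_2'\,\frac{d^2}r .
\]
Only the last term changes when the indices are exchanged. Therefore
\[
\mathcal B^1[\chi F_2]-\mathcal B^2[\chi F_1]=\iint_{\Gamma\times\Gamma}\chi\,(F_1'F_2-F_1F_2')\,\frac{d^2}r\,d\sigma\,d\sigma ,
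\]
and \eqref{eq:key} follows from \eqref{eq:Wronskian} and \eqref{eq:small2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
(i) Let $\Gamma$ be of class $C^{1,\alpha}$. The integral of $G_\kappa(|z|)$ over $\R^n$ is $1/(2\kappa)$, so $2\kappa S_\kappa f\to f$ boundedly and pointwise for continuous $f$. By \eqref{eq:Schur}, $2\kappa S_\kappa\to\Id$ strongly in $L^2$. Hence $\langle X_\kappa f,g\rangle\to0$ for $f\in L^2$ and $g\in\mathcal D$. Lemmas \ref{lem:ode} and \ref{lem:direct} now give
\[
|\langle X_\kappa f,g\rangle|\le C\,\|f\|\,\|g\|\int_\kappa^\infty t^{-1-2\alpha}\,dt,
\]
which proves \eqref{eq:rate}.

Conversely, assume \eqref{eq:rate}. Write $\Gamma$ locally as the graph of a function $\eta$ with $1+|\nabla\eta|^2\le M^2$. Let $D\subset\R^n$ be a ball of small radius $s$ in a compact part of the chart, and let $D'$ be a translate of $D$ by a vector of length $8Ms$. Let $p_0,q_0$ be the points of $\Gamma$ above the centres of $D,D'$. Then $8Ms\le R\le8M^2s$, and the graphs over $D$ and $D'$ lie in $\Gamma(p_0,R/8)$ and $\Gamma(q_0,R/8)$. Put $P_z(z')=\eta(z)+\nabla\eta(z)\cdot(z'-z)$. If $p,q$ lie above $z,z'$, then $|\eta(z')-P_z(z')|\le M|d(p,q)|$. Thus Lemma \ref{lem:key} yields
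\[
\int_D\|\eta-P_z\|^2_{L^2(D')}\,dz\le Cs^{2n+2+2\alpha}.
\]
Let $P$ be the orthogonal projection of $\eta$ onto the affine functions in $L^2(D')$. Since $P_z$ is affine,
\[
C_n^{-1}s^{n+2}\,|\nabla\eta(z)-\nabla P|^2\le\|P_z-P\|^2_{L^2(D')}\le\|P_z-\eta\|^2_{L^2(D')}.
\]
We conclude that
\begin{equation}\label{eq:Campanato}
\int_D|\nabla\eta-\nabla P|^2\,dz\le Cs^{n+2\alpha},
\end{equation}
where $\nabla P$ is a constant vector and $C$ does not depend on $D$. By Campanato's theorem \cite{Campanato}, the validity of \eqref{eq:Campanato} on all small balls implies that $\nabla\eta$ is locally of class $C^{0,\alpha}$; the case $\alpha=1$ is included. This proves (i).

(ii) We have $|(1\pm x)^{-1/2}-1|\le x$ for $0\le x\le1/2$. So, for $\kappa^2\ge2c$, \eqref{eq:twosided} implies
\[
-cL_\kappa^{-3/2}\le2S_\kappa-L_\kappa^{-1/2}\le cL_\kappa^{-3/2}.
\]
Therefore $|\langle X_\kappa f,g\rangle|\le c\,\|L_\kappa^{-3/4}f\|\,\|L_\kappa^{-1/4}g\|$, and
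\begin{equation}\label{eq:Xc}
\|X_\kappa\|\le c\,\kappa^{-2},\qquad\kappa^2\ge2c .
\end{equation}
By (i), $\Gamma$ is of class $C^{1,1}$, and so $\rho>0$.

To estimate $\rho$, use \ref{R1} to choose $p_0\ne q_0$ with $|d(p_0,q_0)|\ge R^2/(4\rho)$, where $R=|p_0-q_0|$. Since $|d(p_0,q_0)|\le R$, we have $R\le4\rho$. If $R^{-2}<2c$, then $\rho^{-2}\le32c$ and we are done. Otherwise \eqref{eq:Xc} shows that Lemma \ref{lem:key} applies with $\varepsilon\le cR^2$. Let $\delta=1/32$, $p\in\Gamma(p_0,\delta R)$ and $q\in\Gamma(q_0,\delta R)$. Then
\begin{align*}
d(p,q)-d(p_0,q_0)={}&\bigl(N(p)-N(p_0)\bigr)\cdot(p-q)+N(p_0)\cdot(p-p_0)\\
&-\bigl(N(p_0)-N(q_0)\bigr)\cdot(q-q_0)-N(q_0)\cdot(q-q_0).
\end{align*}
By \ref{R1}, the right-hand side has modulus at most $(2\delta+3\delta^2)R^2/\rho\le R^2/(8\rho)$. Hence $|d(p,q)|\ge R^2/(8\rho)$ for all such $p$ and $q$. Inserting this in \eqref{eq:key} and using \ref{R3} on both sides, we get $\rho^{-2}R^{2n+4}\le C_n\,c\,R^{2n+4}$, as required.
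\end{proof}

\begin{remark}
The scale in Theorem \ref{thm:converse}(i) ends at $\alpha=1$: no closed hypersurface satisfies $\|X_\kappa\|=o(\kappa^{-2})$. Otherwise $\nabla\eta$ would be Lipschitz and the right-hand side of \eqref{eq:Campanato} would be $o(s^{n+2})$. The Hessian of $\eta$ would then vanish almost everywhere, and $\Gamma$ would be locally flat, which is impossible for a compact hypersurface.
\end{remark}

\section{Sharpness}\label{sec:sharp}

\subsection{The constants of Theorem \ref{thm:bounds}}\label{sec:an}

Let $n=1$, and let $\Gamma_m$ be the union of the concentric circles of radii $R_j=2j-1$, $1\le j\le m$. Its reach is $1$. Let $f=(-1)^j$ on the $j$-th circle, so that $L_\kappa f=\kappa^2f$. On the $i$-th circle,
\[
f\,S_\kappa f=\sum_{j=1}^m(-1)^{j-i}R_j\,I_0\bigl(\kappa\min(R_i,R_j)\bigr)\,K_0\bigl(\kappa\max(R_i,R_j)\bigr).
\]
By \cite[10.40.1--2]{DLMF}, the modulus of the $j$-th term is at most $C(\kappa)e^{-\kappa|j-i|}$, and it tends to $e^{-2\kappa|j-i|}/(2\kappa)$ as $i\to\infty$ with $j-i$ fixed. Consequently
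\[
\lim_{m\to\infty}\frac{\langle S_\kappa f,f\rangle}{\|f\|^2}=\frac1{2\kappa}\sum_{l\in\mathbb Z}(-1)^le^{-2\kappa|l|}=\frac{\tanh\kappa}{2\kappa}.
\]
If \eqref{eq:lower} holds with $a$ in place of $a_1$, it follows that $a\ge\kappa^2/\sinh^2\kappa$ for every $\kappa>0$. Letting $\kappa\to0$, we get $a\ge1$.

For general $n$ we use the unit sphere. By \cite[Section 5]{SS2}, $(2I_\nu(\kappa)K_\nu(\kappa))^{-2}-\kappa^2-\nu^2\to1/5$ as $\nu\to\infty$ with $\kappa=\sqrt{2/3}\,\nu$. In view of \eqref{eq:sphere}, any admissible constant in \eqref{eq:lower} is at least $(n-1)^2/4+1/5$. This completes the proof of Theorem \ref{thm:bounds}.

\begin{remark}
The growth of $a_n$ with $n$ is thus of the correct order. We do not know the optimal value of $a_n$ for $n\ge2$, nor that of $b_n$ for any $n$.
\end{remark}

\subsection{\texorpdfstring{The sharp constants for large $\kappa$}{The sharp constants for large parameter}}

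Let $\Gamma$ be smooth. We use the calculus of classical pseudodifferential operators with parameter; see \cite[Section 9]{Shubin} and \cite{LP}. Let $\Psi^m$ consist of the families of order $m$, defined for large $\kappa$, whose local symbols have expansions in terms which are homogeneous in $(\xi,\kappa)$, smooth for $(\xi,\kappa)\ne0$ and even in $\kappa$. The expansions are required to be differentiable in $\kappa$. Put
\[
\ell=\kappa^2+|\xi|^2,\qquad\omega=\xi/\sqrt\ell .
\]
We need the following standard facts.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} Under composition, orders add and principal symbols multiply. The operator $\kappa^{-1}\partial_\kappa$ maps $\Psi^m$ to $\Psi^{m-2}$, and it acts on principal symbols as $2\partial_\ell$ with $\xi$ fixed. For real $s$, $(L_\kappa+c)^s$ belongs to $\Psi^{2s}$ and has principal symbol $\ell^s$.
\item\label{P2} A self-adjoint family in $\Psi^m$ is non-negative for all large $\kappa$ if its principal symbol is positive for $(\xi,\kappa)\ne0$ (G\aa rding's inequality). If the principal symbol is negative somewhere, then non-negativity fails for all large $\kappa$, as one sees by testing on $\chi(z)e^{\mathrm i\kappa\xi\cdot z}$ in a chart.
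\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For a vector field $Y$ along $\Gamma$ we have
\[
\int_\Gamma Y\cdot\nabla_\Gamma g\,d\sigma=\int_\Gamma\bigl((\tr A)\,Y\cdot N-\operatorname{div}_\Gamma Y\bigr)g\,d\sigma .
\]
We take $Y=G_\kappa(r)(p-q)$, for which $\operatorname{div}_\Gamma Y=nG_\kappa+(r-d^2/r)G_\kappa'$. This shows that $\mathcal B_\kappa(f,g)=\langle E_\kappa f,g\rangle$, where $E_\kappa$ has kernel
\begin{equation}\label{eq:E}
\frac{G_\kappa'(r)}r\,d^2+\tr A(p)\,G_\kappa(r)\,d .
\end{equation}
If $z$ is the projection of $q-p$ onto $T_p\Gamma$, then $d=Q(z)+\mathcal O(|z|^3)$ with $Q(z)=\frac12Az\cdot z$.

Up to a constant factor, $G_\kappa(r)$ is the Fourier transform of $(r^2+\tau^2)^{-n/2}$ with respect to $\tau$. So $S_\kappa$ and $E_\kappa$ come from kernels on $\Gamma\times\R$ which have expansions in homogeneous functions at the diagonal, beginning with the degrees $-n$ and $2-n$. Such kernels define classical pseudodifferential operators \cite[Chapter 7]{HW}. It follows that $S_\kappa\in\Psi^{-1}$ and $E_\kappa\in\Psi^{-3}$. Their principal symbols are obtained by replacing $r$ by $|z|$ and $d$ by $Q(z)$, and taking the Fourier transform in $z$. For $S_\kappa$ this gives $\frac12\ell^{-1/2}$.

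For $E_\kappa$ we use the integral in \eqref{eq:defG}; to pass from $G_\kappa$ to $G_\kappa'/r$ one multiplies its integrand by $-1/(2t)$. Let $g_t=(4\pi t)^{-n/2}e^{-|z|^2/(4t)}$ and $m=t\tr A-2t^2A\xi\cdot\xi$. The Fourier transforms of $Qg_t$ and $Q^2g_t$ are
\[
m\,e^{-t|\xi|^2}\qquad\text{and}\qquad\bigl(m^2+2t^2\tr(A^2)-8t^3|A\xi|^2\bigr)e^{-t|\xi|^2}.
\]
Hence the principal symbol of $E_\kappa$ is
\[
\int_0^\infty\bigl(2tW+4t^2|A\xi|^2-2t^3(A\xi\cdot\xi)^2\bigr)\frac{e^{-t\ell}}{\sqrt{4\pi t}}\,dt=\frac{H_\Gamma(p,\omega)}{2\ell^{3/2}} .
\]

By Lemma \ref{lem:ode}, $\kappa^{-1}\partial_\kappa X_\kappa=2L_\kappa^{-1/2}E_\kappa$. This family belongs to $\Psi^{-4}$ and has principal symbol $H_\Gamma/\ell^2$. On the other hand, $X_\kappa\in\Psi^{-1}$ by \ref{P1}. Its symbol of degree $-1$ must be independent of $\kappa$, and it tends to $0$ as $\kappa\to\infty$, so it vanishes. Thus $X_\kappa\in\Psi^{-2}$. Integrating $H_\Gamma/(2\ell^2)$ with respect to $\ell$ from infinity, with $\xi$ fixed, we find that its principal symbol is
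\[
-\frac12\Bigl(\frac W\ell+\frac{3|A\xi|^2}{2\ell^2}-\frac{5(A\xi\cdot\xi)^2}{4\ell^3}\Bigr)=-\frac{h_\Gamma(p,\omega)}{2\ell}.
\]
Finally,
\[
Z_\kappa=(\Id+cL_\kappa^{-1})^{1/2}+(L_\kappa+c)^{1/4}L_\kappa^{-1/2}X_\kappa(L_\kappa+c)^{1/4}.
\]
So $Z_\kappa-\Id\in\Psi^{-2}$ and $\kappa^{-1}\partial_\kappa Z_\kappa\in\Psi^{-4}$, with principal symbols
\[
\frac{c-h_\Gamma}{2\ell}\qquad\text{and}\qquad\frac{H_\Gamma-c}{\ell^2}.
\]
The four inequalities and their sharpness follow from \ref{P2}.

For a plane curve, with $x=|\omega|^2\in[0,1]$,
\[
h_\Gamma=k^2\Bigl(\tfrac15-\tfrac54\bigl(x-\tfrac35\bigr)^2\Bigr),\qquad
H_\Gamma=k^2\Bigl(\tfrac7{20}-\tfrac{15}4\bigl(x-\tfrac25\bigr)^2\Bigr).
\]
The two factors of $k^2$ have ranges $[-1/4,1/5]$ and $[-1,7/20]$, which gives the last assertion.
\end{proof}

For $k=1$ the last two expressions are the polynomials $h_0$ and $H_0$ which were derived in \cite[Section 5]{SS2} from Debye's expansions.

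\section{Consequences}\label{sec:cons}

Let $\mu_1(\kappa)\ge\mu_2(\kappa)\ge\cdots>0$ be the eigenvalues of $S_\kappa$. The inequalities \eqref{eq:SS} say that $(2I_\nu(x)K_\nu(x))^{-2}-x^2-\nu^2$ stays in a fixed interval. The corresponding statement holds on every hypersurface of positive reach.

\begin{corollary}\label{cor:eig}
Let $\Gamma\subset\R^{n+1}$ be a closed hypersurface of reach $\rho>0$. For all $j\ge1$ and $\kappa>0$,
\begin{equation}\label{eq:eig}
-\frac{b_n}{\rho^2}\le\frac1{4\mu_j(\kappa)^2}-\kappa^2-\lambda_j\le\frac{a_n}{\rho^2}.
\end{equation}
If $n\ge2$, this also holds for the Newtonian single layer operator, $\kappa=0$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:eig}]
The upper bound follows from \eqref{eq:lower} and the min-max principle. The lower bound is trivial if $y_j^2\le b_n\rho^{-2}$. Otherwise \eqref{eq:upper} holds on the orthogonal complement of $e_1,\dots,e_{j-1}$, and the min-max principle applies again. For $n\ge2$, $S_\kappa\to S_0$ in norm as $\kappa\to0$, by Schur's test.
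\end{proof}

For example, on every $C^{1,1}$ surface in $\R^3$ the operator with kernel $1/(4\pi|p-q|)$ satisfies
\[
\lambda_j-\frac3{\rho^2}\le\frac1{4\mu_j^2}\le\lambda_j+\frac2{\rho^2},\qquad\text{so that}\qquad\mu_j=\frac1{2\sqrt{\lambda_j}}+\mathcal O(j^{-3/2}).
\]
Remainder estimates in Weyl's law therefore pass directly from $\lambda_j$ to $\mu_j$. For smooth surfaces, Weyl's law for $\mu_j$ with remainder $\mathcal O(j^{-1})$, and with remainder $o(j^{-1})$ when the periodic geodesics have measure zero, is proved in \cite{JKM}.

\section{Applications}\label{sec:appl}

We close with two problems which lead to $I_\nu K_\nu$ when the interface is round. Throughout this section $\Gamma$ has reach $\rho>0$.

\subsection{\texorpdfstring{Schr\"odinger operators with a $\delta$-interaction}{Schr\"odinger operators with a delta-interaction}}

For $\beta>0$, the operator $-\Delta-\beta\delta_\Gamma$ is defined by the form $\int|\nabla U|^2-\beta\int_\Gamma U^2\,d\sigma$ on $H^1(\R^{n+1})$. Let $\mathsf E_j(\beta)$ be its $j$-th negative eigenvalue, and put $\mathsf E_j(\beta)=0$ if there are fewer than $j$ of them. By the Birman--Schwinger principle \cite{BEKS}, for $\kappa>0$ we have $\mathsf E_j(\beta)<-\kappa^2$ if and only if $\beta\mu_j(\kappa)>1$. By \eqref{eq:eig}, the latter inequality holds when $\kappa^2+\lambda_j+a_n\rho^{-2}<\beta^2/4$, and it implies $\kappa^2+\lambda_j-b_n\rho^{-2}<\beta^2/4$. We obtain
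\[
\min\Bigl\{0,\lambda_j-\frac{\beta^2}4-\frac{b_n}{\rho^2}\Bigr\}\le\mathsf E_j(\beta)\le\min\Bigl\{0,\lambda_j-\frac{\beta^2}4+\frac{a_n}{\rho^2}\Bigr\}
\]
for every $j$ and every $\beta$. The strong coupling expansions of \cite{EK,EY}, in which the curvature potential $W$ of \eqref{eq:hH} appears, are more precise for fixed $j$ and $\beta\to\infty$. They require more smoothness and are not uniform in $j$.

If $\Gamma$ is a Jordan curve of length $|\Gamma|$, the $\lambda_j$ are the numbers $(2\pi m/|\Gamma|)^2$, $m\in\mathbb Z$. For $\beta>2/\rho$, the number $\mathcal N(\beta)$ of negative eigenvalues therefore satisfies
\[
2\Bigl\lceil\frac{|\Gamma|}{4\pi}\sqrt{\beta^2-4/\rho^2}\,\Bigr\rceil-1\le\mathcal N(\beta)\le2\Bigl\lceil\frac{|\Gamma|}{4\pi}\sqrt{\beta^2+\pi^2/\rho^2}\,\Bigr\rceil-1 .
\]
This determines $\mathcal N(\beta)$ exactly, except in intervals of length $\mathcal O(1/m)$ around the points $4\pi m/|\Gamma|$. In particular $\mathcal N(\beta)=|\Gamma|\beta/(2\pi)+\mathcal O(1)$ for $C^{1,1}$ curves. Exner and Yoshitomi \cite[Theorem 2]{EY} obtained the remainder $\mathcal O(\log\beta)$ for $C^4$ curves.

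\subsection{Domain decomposition with a curved interface}

When the equation $(\kappa^2-\Delta)U=F$ in $\R^{n+1}$ is split along $\Gamma$, the operator to be inverted on the interface is the Steklov--Poincar\'e operator $S_\kappa^{-1}$. The reciprocal of $I_mK_m$ enters the analysis of cylindrical interfaces in this way; see \cite{Gigante} and \cite[Section 7.2]{SS2}. Square roots of the interface Laplacian have served as preconditioners since the work of Dryja \cite{Dryja}. For $\kappa^2\rho^2>b_n$, Theorem \ref{thm:bounds} gives
\[
\Bigl(1+\frac{a_n}{\kappa^2\rho^2}\Bigr)^{-1/2}\le2L_\kappa^{1/4}S_\kappa L_\kappa^{1/4}\le\Bigl(1-\frac{b_n}{\kappa^2\rho^2}\Bigr)^{-1/2}.
\]
The condition number of $S_\kappa^{-1}$, preconditioned by $2L_\kappa^{1/2}$, is thus at most
\[
\sqrt{\frac{\kappa^2\rho^2+a_n}{\kappa^2\rho^2-b_n}} .
\]
In $\R^3$ it is below $1.03$ as soon as $\kappa\rho\ge10$, for an interface of any shape.

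\end{document}
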